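\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[Larsen's conjecture for modular abelian varieties]{Kolyvagin Systems and Larsen's Conjecture for Modular Abelian Varieties}
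\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-zero quotient of a modular Jacobian $J_0(N)$ has infinite rank over every field of characteristic zero with finitely generated absolute Galois group. This proves Larsen's conjecture for all abelian varieties over $\bbQ$ with real multiplication, whatever their dimension and analytic rank. The main step is to move a non-zero Kolyvagin class to a conductor adapted to the given field.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the following conjecture of Larsen \cite{Larsen}, stated here in characteristic zero.

\begin{conj}
\label{Conjecture}
Let $K$ be a field of characteristic zero such that $G_K:=\Gal(\bar K/K)$ is topologically finitely generated. Then $A(K)\otimes\bbQ$ is infinite-dimensional for every non-zero abelian variety $A/K$.
\end{conj}

By a theorem of Frey and Jarden \cite{FJ}, the conclusion holds with probability one if the generators are chosen at random. It would always hold if all such fields were ample, as Junker and Koenigsmann conjecture \cite{JK,FP}. Im and Larsen proved Conjecture~\ref{Conjecture} when $G_K$ has one generator \cite{IL-cyclic}. For any number of generators, they used the Hales--Jewett theorem to treat abelian varieties which receive a non-constant map from a split hyperelliptic curve \cite{IL-HJ}, and more recently all elliptic curves \cite{IL-new}. Their method needs a hyperelliptic curve, and a very general abelian variety of dimension at least $3$ contains none \cite{Pirola}.

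There are also arithmetic approaches. T.~and V.~Dokchitser \cite{DD} obtained conditional results from root numbers. Heegner points were used for one generator by Im \cite{Im} and by Breuer and Im \cite{BI}. For any number of generators, they were used by Choi and Im \cite{CI} for elliptic curves over $\bbQ$ of analytic rank at most one; see \cite{CIK} for a function field analogue. The argument of Choi and Im, which is the closest to ours, starts from a Heegner point of infinite order over an imaginary quadratic field. By the Gross--Zagier formula, no such point exists in analytic rank two or more.

We prove Conjecture~\ref{Conjecture}, for all $K$, whenever $A$ is a quotient of $J_0(N)$ over $\bbQ$ (Theorem~\ref{Main}). It follows for every abelian variety over $\bbQ$ with real multiplication (Corollary~\ref{RM}). There is no hypothesis on the level, on the analytic rank, or on the curves contained in $A$. The varieties in question include absolutely simple ones of arbitrarily large dimension \cite{Ribet-End,Serre-Hecke}. We also need less than finite generation: it suffices that $G_K$ be \emph{small}, that is, have finitely many open subgroups of each index. We do not settle Conjecture~\ref{Conjecture} for general abelian varieties, or the conjecture of Junker and Koenigsmann.

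Our substitute for a Heegner point of infinite order is Kolyvagin's conjecture \cite{Kolyvagin} that some derived Heegner class is non-zero. It was proved by W.~Zhang \cite{Zhang} under hypotheses on the level, and by Sweeting \cite{Sweeting} in the generality we use. This gives a non-zero class at a conductor over which we have no control. In \S2 we show that the conductor can be made to contain prescribed primes and to avoid others, with a bound on its number of prime factors. In \S3 we show that a non-zero class of conductor $n$ forces the rank to grow in a whole family of dihedral fields ramified at $n$. A pigeonhole argument selects $n$ so that one of these fields contributes to $A(K)$. Forms with complex multiplication are treated separately, by the Hales--Jewett method.

The exchange of auxiliary primes by global duality is Kolyvagin's technique; compare \cite[\S5]{McCallum} and \cite{MR}. The interpretation of derived points as Taylor coefficients appears in Darmon's work \cite{Darmon}. In the cyclotomic setting, Kriz and Nordentoft \cite{KN} have used derived classes to prove the non-vanishing of twisted $L$-values.

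\section{Non-vanishing for Kolyvagin classes}

Let $f=\sum a_nq^n$ be a normalized newform of weight $2$, level $N$ and trivial character, without complex multiplication. Its coefficients generate a totally real field $E$, with ring of integers $\cO$. In the isogeny class attached to $f$, we choose $A/\bbQ$ with $\End_\bbQ(A)=\cO$. We fix a Hecke-equivariant surjection $\pi\colon J_0(N)\to A$ and a polarization of $A$ over $\bbQ$. Since $E$ is totally real, the elements of $\cO$ are self-adjoint for the resulting Weil pairings.

We also fix an imaginary quadratic field $M$, of discriminant $D<-4$, in which every prime factor of $N$ splits. Let $\tau\in G_\bbQ$ be a complex conjugation.

\begin{prop}
\label{Prime}
There exist a prime $p\ge5$ and a prime $\p$ of $\cO$ above $p$ with the following properties.
\begin{itemize}
\item The prime $p$ splits in $M$ and is unramified in $E$. It does not divide $N$, the class number of $M$, the degree of the polarization, or the number of geometric components of $\ker\pi$.
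\item For every prime $v\mid N$, we have $A(\bbQ_v)[p]=0$.
\item The image of $G_\bbQ$ acting on $A[\p]$ contains a conjugate of $\SL_2(\bbF_p)$ in $\GL_2(\cO/\p)$.
\item The coefficient $a_p$ does not lie in $\p$.
\end{itemize}
\end{prop}

\begin{proof}
The torsion subgroup of $A(\bbQ_v)$ is finite, and the third property holds for all but finitely many $\p$ by a theorem of Ribet \cite{Ribet-Image}. So the first three properties hold for every $\p$ above a sufficiently large prime $p$ split in $M$. The primes with $a_p=0$ have density zero \cite{Serre-Cheb}, so we may assume $a_p\ne0$. Every conjugate of $a_p/p$ has absolute value at most $2/\sqrt p<1$, so $a_p/p\notin\cO$. As $p$ is unramified in $E$, some prime above $p$ does not contain $a_p$.
\end{proof}

We fix such a $\p$ and put $V:=A[\p]$. The group $\SL_2(\bbF_p)$ is perfect. Hence $V$ is absolutely irreducible as an $(\cO/\p)$-representation of $G_L$ for every finite solvable extension $L/\bbQ$. In particular, $A(L)[\p]=0$ for such $L$.

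For $k\ge1$, let $\cP_k$ be the set of primes $\ell\nmid NDp$ which are inert in $M$ and satisfy
$$\ell+1\equiv a_\ell\equiv0\pmod{\p^k}.$$
It contains almost all primes whose Frobenius in $\Gal(M(A[\p^k])/\bbQ)$ is conjugate to $\tau$, so it is infinite. For $\ell\in\cP_k$, we write $\ell$ also for the prime of $M$ above it. The Frobenius of $\bbQ_\ell$ has characteristic polynomial $x^2-1$ on $A[\p^k]$, so $G_{M_\ell}$ acts trivially on this module. Let $\cN_k$ be the set of squarefree products of primes in $\cP_k$, including $1$, and let $\nu(n)$ be the number of prime factors of $n$.

We recall Kolyvagin's construction, following \cite{Gross,McCallum}; for abelian varieties with real multiplication, see \cite{Nekovar,Zhang}. For $n\in\cN_k$, let $M[n]$ be the ring class field of conductor $n$. It is Galois over $\bbQ$, and $\tau$ acts on the abelian group $\Gal(M[n]/M)$ by inversion. We have
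$$\Gamma_n:=\Gal(M[n]/M[1])=\prod_{\ell\mid n}\Gamma_\ell,$$
where $\Gamma_\ell$, the inertia group at $\ell$, is cyclic of order $\ell+1$. The prime $\ell$ of $M$ splits completely in $M[n/\ell]$. We fix generators $\sigma_\ell\in\Gamma_\ell$. Let $x_n\in X_0(N)(M[n])$ be the usual Heegner point of conductor $n$, and let $y_n:=\pi([x_n]-[\infty])$. For $\ell\mid n$,
\begin{equation}
\label{Norm}
\sum_{i=0}^{\ell}\sigma_\ell^i\,y_n=a_\ell\,y_{n/\ell}.
\end{equation}
Given a set $S$ of coset representatives for $\Gamma_n$ in $\Gal(M[n]/M)$, put
$$P_n:=\sum_{s\in S}s\prod_{\ell\mid n}\Bigl(\sum_{i=0}^{\ell}i\sigma_\ell^i\Bigr)y_n.$$
The image of $P_n$ in $A(M[n])/\p^kA(M[n])$ is independent of $S$ and fixed by $\Gal(M[n]/M)$. Since $A(M[n])[\p]=0$, its Kummer class is the restriction of a unique class
$$c_k(n)\in H^1(M,A[\p^k]).$$
Thus $c_k(n)\neq0$ if and only if $P_n\notin\p^kA(M[n])$. Writing $\loc_v$ for restriction to $G_{M_v}$, we have the following standard properties.
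\begin{itemize}
\item[(K1)] There is a sign $\epsilon$, depending only on $f$, such that $\tau c_k(n)=\epsilon(-1)^{\nu(n)}c_k(n)$.
\item[(K2)] If $v\nmid n$, then $\loc_vc_k(n)$ maps to zero in $H^1(M_v,A)$.
\item[(K3)] If $\ell\mid n$, then $\loc_\ell c_k(n)$ becomes zero over the completion of $M[\ell]$ at a prime above $\ell$.
\item[(K4)] If $\ell\mid n$, then $\loc_\ell c_k(n)=0$ if and only if $\loc_\ell c_k(n/\ell)=0$.
\end{itemize}
For (K1) and (K4), see \cite[\S\S5--6]{Gross}, \cite[\S4]{McCallum} and \cite[\S5]{Nekovar}. In (K2), if $v\mid N$, then $H^1(M_v,A[\p^k])=0$ by Proposition~\ref{Prime}, local duality and the Euler characteristic formula. At the other finite places $v\nmid n$, the reduction is good and $M[n]/M$ is unramified, so Lang's theorem applies. For (K3), note that $\sigma_\ell$ acts trivially on the residue field at a prime of $M[n]$ above $\ell$. The reduction of $P_n$ is therefore divisible by $\ell(\ell+1)/2$. Hence $P_n$ is divisible by $p^k$ over the completion of $M[n]$, which is also a completion of $M[\ell]$.

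The deep input of the paper is the following case of Kolyvagin's conjecture.

\begin{thm}[Sweeting {\cite[Theorem A]{Sweeting}}]
\label{Sweeting}
Let $f$ be a newform of weight $2$, level $N$ and trivial character, without complex multiplication. Let $M$ be an imaginary quadratic field in which all prime factors of $N$ split. Let $\p$ be a prime of $\cO$ with $a_p\notin\p$, lying above a prime $p\geq5$ which splits in $M$ and does not divide $N$. Suppose that the residual representation of $f$ at $\p$ is absolutely irreducible, and that the image of $G_M$ under it contains a scalar other than $1$. Then $c_k(n)\ne0$ for some $k\ge1$ and some $n\in\cN_k$.
\end{thm}

This is the case $N^-=1$ of the cited theorem. The classes in it are formed with a parametrization which is surjective on $\p$-adic Tate modules. By Proposition~\ref{Prime}, our $\pi$ has this property and all the hypotheses are satisfied.

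Let $j\ge1$ be the least integer such that $c_j(n)\ne0$ for some $n\in\cN_j$. For every $n\in\cN_j$, the image of $c_j(n)$ under the map induced by $p\colon A[\p^j]\to A[\p^{j-1}]$ is zero: if $j>1$, this image is $c_{j-1}(n)$. As $A(M)[\p]=0$, the class $c_j(n)$ comes from a unique class
$$\kappa_n\in H^1(M,V).$$
By construction,
\begin{equation}
\label{Kappa}
\kappa_n\ne0\iff P_n\notin\p^jA(M[n]).
\end{equation}

The Weil pairing $V\times V\to\mu_p$ gives, at each place $v$ of $M$, a perfect symmetric pairing $\langle\ ,\ \rangle_v$ on $H^1(M_v,V)$ with values in $\bbF_p$. We call a subgroup \emph{Lagrangian} if it is its own orthogonal complement. By Tate's local duality for abelian varieties,
$$\cL_v:=\ker\bigl(H^1(M_v,V)\to H^1(M_v,A)\bigr)$$
is Lagrangian. For $\ell\in\cP_j$, we have
$$H^1(M_\ell,V)=\Hom(G_{M_\ell},V)=\cL_\ell\oplus\cT_\ell,$$
where $\cL_\ell$ consists of the unramified homomorphisms and $\cT_\ell$ of those which factor through the decomposition group $\Gamma_\ell$ of $M[\ell]/M$. Both summands have order $|V|$. As $p$ is odd, the cup product of an $\bbF_p$-valued character with itself is zero, so $\cT_\ell$ is also Lagrangian.

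The action of $\tau$ preserves the pairing at $\ell$ and both summands, so its two eigenspaces are orthogonal. On $\cL_\ell\cong V$ it acts as the Frobenius of $\bbQ_\ell$, so each eigenspace $\cL_\ell^{\pm}$ is a line over $\cO/\p$.

The map $H^1(M_\ell,V)\to H^1(M_\ell,A[\p^j])$ is injective for $\ell\in\cP_j$, because the Galois action is trivial. It follows that the classes $\kappa_n$ satisfy (K1) and (K4), and that
\begin{equation}
\label{Local}
\loc_v\kappa_n\in\cL_v\quad(v\nmid n),\qquad\loc_\ell\kappa_n\in\cT_\ell\quad(\ell\mid n).
\end{equation}

We need the usual consequence of the Chebotarev density theorem. We include the proof, since the image of $G_\bbQ$ need not be all of $\GL_2(\cO/\p)$.

\begin{prop}
\label{Chebotarev}
Let $b_1,b_2\in H^1(M,V)$ be non-zero eigenvectors of $\tau$, and let $k\ge1$. There are infinitely many $q\in\cP_k$ such that $\loc_qb_1\neq0$ and $\loc_qb_2\ne0$.
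\end{prop}

\begin{proof}
Let $L:=M(A[\p^k])$. The group $\Gal(L/M)\subset\GL_2(\cO/\p^k)$ contains an element congruent to $-1$ modulo $\p$, and the $p^k$th power of this element is $-1$. Hence $H^1(\Gal(L/M),V)=0$, and each $b_i$ restricts to a non-zero $G_M$-equivariant homomorphism $G_L\to V$. By irreducibility, its image spans $V$ over $\cO/\p$.

Write $\tau b_i=\delta_ib_i$. For $g\in G_L$, we have
$$b_i\bigl((\tau g)^2\bigr)=b_i(\tau g\tau^{-1})+b_i(g)=(1+\delta_i\tau)\,b_i(g).$$
The right side is a homomorphism in $g$. It is non-zero, because both $1$ and $-1$ are eigenvalues of $\tau$ on $V$. A group is never the union of two proper subgroups, so we can choose $g$ for which it is non-zero for both $i=1$ and $i=2$.

Let $L'\supset L$ be a finite Galois extension of $\bbQ$ such that both homomorphisms vanish on $G_{L'}$. Take any prime $q\nmid NDp$, unramified in $L'$, whose Frobenius in $\Gal(L'/\bbQ)$ is conjugate to $\tau g$. Then $q\in\cP_k$, and a decomposition group at $q$ in $\Gal(L'/M)$ is generated by $(\tau g)^2$. So both localizations are non-zero.
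\end{proof}

The next proposition allows us to insert any given prime into the conductor, or to delete it, at the cost of one auxiliary prime.

\begin{prop}
\label{Exchange}
Let $n\in\cN_j$ with $\kappa_n\ne0$, let $\ell\in\cP_j$, and let $k\ge j$. Put $n':=n\ell$ if $\ell\nmid n$, and $n':=n/\ell$ if $\ell\mid n$. Then $\kappa_{n'q}\ne0$ for infinitely many $q\in\cP_k$.
\end{prop}

\begin{proof}
Let $U\subset H^1(M,V)$ consist of the classes $b$ such that
$$\loc_vb\in\cL_v\quad(v\nmid n\ell),\qquad\loc_vb\in\cT_v\quad(v\mid n,\ v\ne\ell).$$
No condition is imposed at $\ell$. This is a $\tau$-stable vector space over $\cO/\p$. All the conditions imposed are Lagrangian, so by Poitou--Tate duality \cite[Theorem~2.3.4]{MR}, the subgroup $\loc_\ell U$ is Lagrangian. It cannot be contained in one eigenspace of $\tau$, for then its orthogonal complement would contain the other eigenspace, which is non-zero. Hence both $U^+$ and $U^-$ are non-zero.

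Let $\delta:=\epsilon(-1)^{\nu(n)+1}$, and choose a non-zero $b\in U^\delta$. By Proposition~\ref{Chebotarev}, there are infinitely many $q\in\cP_k$, not dividing $n\ell$, such that $\loc_q\kappa_n$ and $\loc_qb$ are both non-zero. Fix one of them.

By (K1), (K4) and \eqref{Local}, the class $\loc_q\kappa_{nq}$ is a non-zero element of $\cT_q^\delta$. It is orthogonal to $\cL_q^{-\delta}$. It is not orthogonal to all of $\cL_q$, since it does not lie in $\cL_q$. As $\loc_qb$ spans the line $\cL_q^\delta$, we may multiply $b$ by an element of $\cO/\p$ to arrange that
$$\langle\loc_q\kappa_{nq},\loc_qb\rangle_q\ne0.$$
At each place $v\neq q,\ell$, the localizations of $\kappa_{nq}$ and $b$ lie in the same Lagrangian, so their pairing is zero. The sum of all the local pairings vanishes by the reciprocity law. Therefore $\loc_\ell\kappa_{nq}\ne0$. Whether or not $\ell$ divides $n$, property (K4) now gives $\loc_\ell\kappa_{n'q}\ne0$.
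\end{proof}

\begin{thm}
\label{Conductor}
There is an integer $r_0\geq 0$ with the following property. For every $k\ge j$, every $m\in\cN_k$, and every finite set $\Sigma$ of primes not dividing $m$, there is a multiple $n\in\cN_k$ of $m$, with no prime factor in $\Sigma$, such that
$$\kappa_n\ne0\qquad\text{and}\qquad\nu(n)=r_0+2\nu(m).$$
\end{thm}

\begin{proof}
Fix $n_0\in\cN_j$ with $\kappa_{n_0}\ne0$, and let $r_0:=\nu(n_0)$. We apply Proposition~\ref{Exchange} repeatedly. Each time, we take a new auxiliary prime $q\in\cP_k$ which lies outside $\Sigma$ and does not divide $mn_0$. First we delete the prime factors of $n_0$ one at a time. This gives a non-zero class whose conductor is a product of $r_0$ auxiliary primes. Then we insert the prime factors of $m$ one at a time. Each insertion adds two prime factors to the conductor.
\end{proof}

\section{Infinite rank for modular abelian varieties}

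In the next two propositions, we keep the notation of \S2. For a complex character $\chi$ of $\Gal(M[n]/M)$, we write
$$y_{n,\chi}:=\sum_{g\in\Gal(M[n]/M)}gy_n\otimes\chi(g)^{-1}\in A(M[n])\otimes\bbC.$$
If $\ell\in\cP_k$, then $p^k$ divides $|\Gamma_\ell|$, and $p$ does not divide $[M[1]:M]$. So there is a unique homomorphism
$$\psi_\ell\colon\Gal(M[\ell]/M)\to\bbZ/p^k\bbZ$$
with $\psi_\ell(\sigma_\ell)=1$. We regard it as a homomorphism on $G_M$.

\begin{prop}
\label{Growth}
Let $k\ge j$ and $n\in\cN_k$. Suppose that $\kappa_n\ne0$ and $1\le\nu(n)<p^{k-j}$. Let
$$\psi=\sum_{\ell\mid n}u_\ell\psi_\ell,$$
where the $u_\ell$ are any integers prime to $p$. Then $y_{n,\chi}\ne0$ for some non-trivial character $\chi$ which factors through $\psi$.
\end{prop}

\begin{proof}
Put $r:=\nu(n)$, $G:=\Gal(M[n]/M)$ and $B:=A(M[n])/\p^jA(M[n])$. For $1\le i\le r+1$, we have $i\le p^{k-j}$. The identity $i\binom{p^k}{i}=p^k\binom{p^k-1}{i-1}$ therefore gives
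\begin{equation}
\label{Binomial}
\binom{p^k}{i}\equiv0\pmod{p^j}\qquad(1\le i\le r+1).
\end{equation}
By Vandermonde's identity, the residue of $\binom xr$ modulo $p^j$ depends only on $x$ modulo $p^k$. So we can define
$$Q:=\sum_{g\in G}\binom{\psi(g)}{r}gy_n\in B.$$
We compute $Q$ in two ways.

Since $\psi$ maps $\Gamma_n$ onto $\bbZ/p^k\bbZ$, we may take the coset representatives $S$ in $\ker\psi$. Each $g\in G$ is uniquely of the form $s\prod\sigma_\ell^{i_\ell}$ with $s\in S$ and $0\le i_\ell\le\ell$, and then $\psi(g)=\sum u_\ell i_\ell$. Now $\binom{\sum u_\ell i_\ell}{r}$ is an integer-valued polynomial of total degree $r$ in the $r$ variables $i_\ell$. It is therefore an integral linear combination of the products
$$\prod_{\ell\mid n}\binom{i_\ell}{e_\ell},\qquad e_\ell\ge0,\quad\sum_{\ell\mid n}e_\ell\le r.$$
If some $e_\ell$ is zero, the corresponding element of $\bbZ[G]$ is a multiple of $\sum_i\sigma_\ell^i$. It kills $y_n$ in $B$, by \eqref{Norm} and the fact that $a_\ell\in\p^j$. The only other product is $\prod i_\ell$. Its coefficient is the coefficient of this monomial in $(\sum u_\ell i_\ell)^r/r!$, namely $\prod u_\ell$. By \eqref{Kappa}, we obtain
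\begin{equation}
\label{Taylor}
Q=\Bigl(\prod_{\ell\mid n}u_\ell\Bigr)P_n\ne0\quad\text{in }B.
\end{equation}

On the other hand, let $L$ be the fixed field of $\ker\psi$, let $z:=\Tr_{M[n]/L}y_n$, and let $\gamma\in\Gal(L/M)$ satisfy $\psi(\gamma)=1$. Grouping the terms according to the value of $\psi$, we get
$$Q=\sum_{x=0}^{p^k-1}\binom xr\gamma^xz.$$
The torsion subgroup of $A(M[n])$ is a finite $\cO$-module without $\p$-torsion, so its image in $B$ is zero. If $\gamma z-z$ were torsion, then all $\gamma^xz$ would be equal in $B$, and \eqref{Binomial} would give
$$Q=\binom{p^k}{r+1}z=0.$$
This contradicts \eqref{Taylor}. So $z\otimes1\in A(L)\otimes\bbC$ is not fixed by $\Gal(L/M)$, and it has a non-zero component at some non-trivial character $\chi$ of this group. That component is $p^{-k}y_{n,\chi}$.
\end{proof}

We now use the freedom in the choice of $n$ and the $u_\ell$ to make $\psi$ vanish on a given subgroup. All homomorphisms of profinite groups are taken to be continuous.

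\begin{prop}
\label{Characters}
Let $H$ be a closed subgroup of $G_M$ such that $\Hom(H,\bbF_p)$ is finite. Then for infinitely many $n\in\cN_j$, there is a character $\chi$ of $\Gal(M[n]/M)$ which has $p$-power order, is ramified at every prime factor of $n$, is trivial on $H$, and satisfies $y_{n,\chi}\neq0$.
\end{prop}

\begin{proof}
Let $d:=\dim\Hom(H,\bbF_p)$. The integer $r_0$ of Theorem~\ref{Conductor} does not depend on $k$, so we can choose $k$ with
$$p^{k-j}>r_0+4d+2.$$
The group $W:=\Hom(H,\bbZ/p^k\bbZ)$ is a finite abelian $p$-group of rank $d$. Hence every generating set of a subgroup of $W$ contains a generating set with at most $d$ elements.

For $\ell\in\cP_k$, let $w_\ell\in W$ be the restriction of $\psi_\ell$ to $H$. Call an element of $W$ \emph{recurrent} if it equals $w_\ell$ for infinitely many $\ell$. As $W$ is finite, the set $\Sigma$ of those $\ell\in\cP_k$ for which $w_\ell$ is not recurrent is finite. Choose recurrent elements $\xi_1,\ldots,\xi_s$, with $0\le s\le d$, such that every recurrent element is an integral linear combination of them. Then choose distinct primes
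$$\ell_0,\ \ell_1,\ \ell'_1,\ \ldots,\ \ell_s,\ \ell'_s\in\cP_k\setminus\Sigma$$
such that $w_{\ell_i}=w_{\ell'_i}=\xi_i$ for $1\le i\le s$. The prime $\ell_0$ may be taken as large as we like. Let $m$ be the product of these primes. Theorem~\ref{Conductor} gives a multiple $n\in\cN_k$ of $m$, with no prime factor in $\Sigma$, such that $\kappa_n\ne0$ and $1\le\nu(n)<p^{k-j}$.

Set $u_\ell:=1$ for every prime factor $\ell$ of $n$ other than $\ell_1,\ell'_1,\ldots,\ell_s,\ell'_s$. The corresponding $w_\ell$ are recurrent, so their sum equals $-\sum t_i\xi_i$ for some integers $t_i$. As $p$ is odd, we can write $t_i=u_{\ell_i}+u_{\ell'_i}$ with both terms prime to $p$. With these choices, $\sum_{\ell\mid n}u_\ell w_\ell=0$. In other words, $\psi:=\sum_{\ell\mid n}u_\ell\psi_\ell$ vanishes on $H$.

Proposition~\ref{Growth} gives a non-trivial character $\chi$ which factors through $\psi$ and satisfies $y_{n,\chi}\ne0$. It is ramified at every $\ell\mid n$, because $\psi(\sigma_\ell)=u_\ell$ generates $\bbZ/p^k\bbZ$. Since $\ell_0\mid n$, infinitely many $n$ arise in this way.
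\end{proof}

Theorem~\ref{Sweeting} excludes forms with complex multiplication. For these we use the Hales--Jewett construction of \cite{IL-HJ} over a finite extension and then take a trace, as is done for elliptic curves in \cite{IL-new}. We recall that finitely generated profinite groups are small, and that quotients and open subgroups of small groups are small.

\begin{prop}
\label{CM}
Let $A/\bbQ$ be an abelian variety which contains an elliptic curve over $\bar\bbQ$. If $K\subset\bar\bbQ$ and $G_K$ is small, then $A$ has infinite rank over $K$.
\end{prop}

\begin{proof}
Over a suitable number field $F$, the variety $A$ has a one-dimensional abelian subvariety $X$ with an affine model
$$y^2=g(x):=(x-e_1)(x-e_2)(x-e_3)(x-e_4),$$
where the $e_i\in F$ are distinct and the origin is $(e_1,0)$. Negation on $X$ is then $(x,y)\mapsto(x,-y)$. Let $K':=KF$. The group $K'^\times/(K'^\times)^2$ is finite, which is the only consequence of finite generation used in the proof of \cite[Proposition~2]{IL-HJ}. That proposition gives a finite set $\Lambda\subset K'[t]$ of polynomials of degree $1$ such that, for all but finitely many $c\in K'$, some $g(\lambda(c))$ with $\lambda\in\Lambda$ is a square in $K'$. Enlarging $F$ inside $K'$, we may assume $\Lambda\subset F[t]$.

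Suppose the rank is finite. Then $A(K)\otimes\bbQ=A(K_1)\otimes\bbQ$ for some number field $K_1\subset K$. Choose distinct large primes $q_\lambda$, for $\lambda\in\Lambda$, which split completely in $F$ and are unramified in $K_1$. Choose a prime $\q_\lambda$ of $F$ above each of them. By weak approximation, there are infinitely many $c\in F$ such that, for every $\lambda$, the element $g(\lambda(c))$ has valuation $1$ at $\q_\lambda$ and valuation $0$ at the other primes above $q_\lambda$. Only finitely many torsion points of $X$ have degree at most $2$ over $F$ \cite[Proposition~6]{IL-HJ}. So for some such $c$ and some $\lambda$, we obtain a point
$$R=\bigl(\lambda(c),\sqrt{g(\lambda(c))}\bigr)\in X(K')$$
of infinite order. The group $G_F$ acts on $\{\pm R\}$ by a quadratic character which is ramified at $\q_\lambda$ and unramified at the other primes above $q_\lambda$.

Choose $\sigma$ in an inertia subgroup of $G_F$ at $\q_\lambda$ with $\sigma R=-R$. Let $h\in G_K\setminus G_{K'}$, so that $h\notin G_F$. Since $q_\lambda$ splits completely in $F$, the element $h^{-1}\sigma h$ lies in an inertia subgroup of $G_F$ at a different prime above $q_\lambda$. Hence $\sigma hR=hR$. It follows that
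$$T:=\sum_{h\in G_K/G_{K'}}hR\in A(K)$$
satisfies $T-\sigma T=2R$, which is not torsion. This is a contradiction, because $\sigma$ acts trivially on $K_1$ and hence on $A(K)\otimes\bbQ$.
\end{proof}

\begin{thm}
\label{Main}
Let $A$ be a non-zero abelian variety over $\bbQ$ which is a quotient of $J_0(N)$ over $\bbQ$ for some $N$. Let $K$ be a field of characteristic zero such that $G_K$ is topologically finitely generated or, more generally, small. Then $A$ has infinite rank over $K$.
\end{thm}

\begin{proof}
The absolute Galois group of $K\cap\bar\bbQ$ is a quotient of $G_K$, so we may assume $K\subset\bar\bbQ$. Up to isogeny, $A$ is a product of abelian varieties attached to newforms of weight $2$ and trivial character. So we may assume that it is attached to one such form $f$. If $f$ has complex multiplication, then by a theorem of Shimura \cite{Shimura}, $A$ is isogenous over $\bar\bbQ$ to a power of an elliptic curve, and Proposition~\ref{CM} applies.

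Otherwise, we may take $A$, $M$ and $\p$ as in \S2. The group $H:=G_K\cap G_M$ is open in $G_K$, so $\Hom(H,\bbF_p)$ is finite. Let $n>1$ and $\chi$ be as in Proposition~\ref{Characters}, and let $L$ be the fixed field of $\ker\chi$. Then $L/\bbQ$ is dihedral. As $\chi$ is non-trivial of odd order,
$$\rho_\chi:=\Ind_{G_M}^{G_\bbQ}\chi$$
is irreducible. Since $y_{n,\chi}\ne0$, Frobenius reciprocity shows that $A(L)\otimes\bbC$ contains a copy of $\rho_\chi$.

The image of $G_K$ in $\Gal(L/\bbQ)$ meets $\Gal(L/M)$ trivially, because $\chi$ is trivial on $H$. So this image is either trivial or generated by a reflection. In both cases it fixes a non-zero vector of $\rho_\chi$. This vector lies in
$$(A(L)\otimes\bbC)^{G_K}=A(L\cap K)\otimes\bbC\subset A(K)\otimes\bbC.$$

Among the primes not dividing $D$, the representation $\rho_\chi$ is ramified exactly at those dividing $n$. Different values of $n$ therefore give vectors in different isotypic components of the $G_\bbQ$-module $A(\bar\bbQ)\otimes\bbC$. These infinitely many vectors are linearly independent.
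\end{proof}

\begin{cor}
\label{RM}
Let $A/\bbQ$ be a non-zero abelian variety such that $\End_\bbQ(A)\otimes\bbQ$ contains, as a unital subalgebra, a totally real field of degree $\dim A$. Then $A$ has infinite rank over every field of characteristic zero with small absolute Galois group.
\end{cor}

\begin{proof}
By Ribet's results \cite{Ribet-GL2} and Serre's modularity conjecture, proved by Khare and Wintenberger \cite{KW}, $A$ is isogenous to a power of the abelian variety attached to a newform $f$ of weight $2$. The coefficient field of $f$ is a subfield of the given one, so it is totally real. If $\varepsilon$ is the character of $f$, it follows that $f=f\otimes\varepsilon^{-1}$. A non-trivial character with this property is odd, whereas $\varepsilon$ is even. So $\varepsilon=1$, and Theorem~\ref{Main} applies.
\end{proof}

\begin{cor}
Let $f$ and $M$ be as in \S2, and let $g_1,\ldots,g_e$ be any elements of $G_M$. Then there are infinitely many ring class characters $\chi$ of $M$ such that
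$$\chi(g_1)=\cdots=\chi(g_e)=1\qquad\text{and}\qquad L'(f/M,\chi,1)\ne0.$$
\end{cor}

\begin{proof}
We apply Proposition~\ref{Characters} to the closed subgroup generated by the $g_i$. The space $A(M[n])\otimes\bbC$ is a direct sum indexed by the embeddings of $E$ in $\bbC$. Replacing $\chi$ by a Galois conjugate, which has the same kernel, we may assume that $y_{n,\chi}$ has a non-zero component at the embedding which gives $f$. The character $\chi$ has conductor exactly $n$, which is prime to $N$. By the Gross--Zagier formula for ring class characters \cite[Theorem~1.1]{CST}, $L'(f/M,\chi,1)$ is a non-zero multiple of the N\'eron--Tate height of that component.
\end{proof}

\end{document}
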